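\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tree}{\mathcal{T}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\title{Tree Embedding in High Dimensions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goranci, Jiang, Kiss, Kong, Qian and Szilagyi showed that a tree embedding of $n$ points in $\RR^d$ with distortion $O_\epsilon(\log n)$ can be maintained under insertions and deletions in $\tilde O(n^\epsilon+d)$ expected amortized time, and can be computed in $O(1)$ massively parallel rounds.
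We give a short proof of both theorems, in their general form for an arbitrary consistent hash.
The distortion bound follows from two set inclusions and a count of the prefix minima of a random sequence.
A symmetric choice of neighborhoods reduces the update time to the fact that a given member of a randomly ordered set $C$ comes first with probability $1/|C|$.
The proof gives slightly more than was known: the time bound holds in expectation for every single update, and the dynamic distortion improves by a factor of $\log(1/\epsilon)$.
\end{abstract}

\section{Introduction}

A probabilistic tree embedding replaces a finite metric by a random tree in which no distance shrinks and every distance grows only a little in expectation.
Bartal~\cite{Bar96} obtained polylogarithmic distortion for every $n$-point metric, and Fakcharoenphol, Rao and Talwar (FRT)~\cite{FRT04} obtained the optimal bound $O(\log n)$.
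Many optimization problems are easy on trees, so one would like to build these embeddings quickly in as many models of computation as possible.

The FRT construction searches metric balls, which is expensive in high-dimensional $\RR^d$.
Dynamic and massively parallel (MPC) algorithms therefore used other constructions, with distortion $O(d\log n)$~\cite{Ind04} or $O(\log^{1.5}n)$~\cite{AAHKZ23}.
Goranci et al.~\cite{GJK25} reached $O(\log n)$ in both models by replacing each ball with a union of hash buckets.
The hardest part of their proof is to recover the FRT analysis for these irregular sets, through an auxiliary system of representative points.
We show that this system is unnecessary, and that a small change to the sets also simplifies the dynamic analysis.

\subsection{Our Results}

As in~\cite{GJK25}, the statements in this section assume aspect ratio $\poly(n)$ and dimension $d=O(\log n)$.

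\paragraph{Dynamic Tree Embedding in $\RR^d$.}
Our main result is a new proof of \cite[Theorem 1.1]{GJK25}, in the following slightly stronger form.

\begin{theorem}[Dynamic Tree Embedding; see Theorem~\ref{thm:dynamic}]\label{thm:intro_dynamic}
For every $\epsilon\in(0,1)$, a tree embedding with distortion $O(\epsilon^{-3/2}\log n)$ of a set of at most $n$ points in $\RR^d$ can be maintained so that each insertion or deletion takes $\tilde O(n^\epsilon)$ expected time.
\end{theorem}

The bounds in~\cite{GJK25} give distortion $O(\epsilon^{-3/2}\log(2/\epsilon)\log n)$ with amortized time.
We also prove their guarantee that the tree changes by only $\tilde O(1)$ leaf operations per update, amortized and in expectation.
This is the interface used by their applications to $k$-median, matching and transport, which we do not repeat.

\paragraph{MPC Tree Embedding.}
The same construction gives \cite[Theorem 1.4]{GJK25}.

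\begin{theorem}[MPC Tree Embedding; see Theorem~\ref{thm:mpc}]\label{thm:intro_mpc}
For every $\epsilon\in(0,1)$, machines with local memory $s\ge\poly\log n$ can compute a tree embedding of $n$ points in $\RR^d$ with distortion $O(\epsilon^{-1}\log(2/\epsilon)\log n)$, using $O(\log_s n)$ rounds and total space $\tilde O(n^{1+\epsilon})$.
\end{theorem}

\subsection{Technical Contributions}

We keep the plan of~\cite{GJK25}, which builds on the decomposition of Calinescu, Karloff and Rabani (CKR)~\cite{CKR04}.
Every point receives a random rank.
At each scale, a point is labeled by the least rank in an approximate ball of random radius around it, and the labels define the tree.
The approximate balls come from a hash whose buckets are about $\Gamma$ times wider than the radius.
We change the analysis and the definition of the approximate balls.

\subsubsection{Proof Overview: Distortion}

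The analysis in \cite[Sections 3.1 and 3.2]{GJK25} asks \emph{which bucket} separates two points $p$ and $q$.
It constructs representatives for the buckets, verifies three axioms for them, singles out a key representative, decouples rank from radius by an auxiliary event, and proves a harmonic estimate for each bucket.

We ask instead \emph{at which radii the label of $p$ changes}.
Let $\delta=\dist(p,q)$.
The approximate ball of radius $r$ around $q$ lies between those of radii $r-\delta$ and $r+\delta$ around $p$.
Hence the two labels agree unless $r$ falls within $\delta$ of a change in the label of $p$.
These changes are prefix minima of a random sequence, so their expected number is at most the logarithm of a ratio of set sizes.
The logarithms telescope over the scales.
The argument never looks at an individual bucket.

\subsubsection{Proof Overview: Implementations in $\RR^d$}

In~\cite{GJK25}, $x$ lies in the approximate ball of $p$ if the bucket of $x$ meets $B(p,r)$.
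This relation is not symmetric.
A bucket with a single point may determine many labels, and the update time is bounded by amortization, with postponed deletions and periodic rebuilding.

We require instead that \emph{some bucket meets both $B(p,r)$ and $B(x,r)$}.
Each bucket then defines a cluster $C$, consisting of the points whose balls meet it.
The points that compete for the minimum of $C$ are exactly those that must be told when it changes.
Inserting or deleting a member changes the minimum with probability $1/|C|$, and telling the others costs $\tilde O(|C|)$.
The expected cost is therefore $\tilde O(1)$ per cluster, and one procedure handles both kinds of update.

\subsection{Related Work}

The tools we use are known.
The telescoping of logarithmic volume ratios is due to FRT.
The comparison with radii $r\pm\delta$ comes from the analysis of CKR for exact balls by Mendel and Naor~\cite[Lemma 3.1]{MN07}; our observation is that it needs almost no geometry.
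Counting prefix minima underlies Cohen's least-element lists~\cite{Coh97} and the efficiency of several FRT algorithms~\cite{KKMPT08,MS09}.
Our recourse bound uses this count in the same way as~\cite{GJK25}.
The $1/|C|$ argument is a backwards analysis~\cite{Sei93}, and enlarging buckets into overlapping clusters is the usual passage from sparse partitions to sparse covers~\cite{JLNRS05,Fil24}.

Jayaram, Waingarten and Zhang~\cite{JWZ24} maintain a tree with distortion $\tilde O(\log n)$, but it is not a $2$-HST.
Conroy and Filtser~\cite{CF25} turn sparse covers into padded decompositions at a single scale.
Bhore et al.~\cite{BFOSS26} construct consistent hashes for doubling metrics in MPC and obtain tree embeddings from them.
We know of no earlier proof of the dynamic theorem other than that of~\cite{GJK25}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.}
We work in a metric space $(V,\dist)$ with closed balls $B(p,r)\subseteq V$, and write $[m]:=\{1,\dots,m\}$.
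Each data point $p$ has an independent \emph{rank} $\pi(p)$, uniform in $[0,1]$.
We ignore ties, which have probability zero, and put $\pi_{\min}(S):=\min_{x\in S}\pi(x)$.

\begin{fact}\label{fact:records}
If a set $S$ grows from size $a\ge1$ to size $b$, in a way that does not depend on $\pi$, then $\pi_{\min}(S)$ changes at most $\ln(b/a)$ times in expectation.
\end{fact}
\begin{proof}
Adding the elements one at a time can only increase the number of changes.
The element that brings the size to $h$ is the new minimum with probability $1/h$, and $\sum_{h=a+1}^b1/h\le\ln(b/a)$.
\end{proof}

\paragraph{Tree Embedding.}
A tree embedding of $P\subseteq V$ is a random $2$-HST $\tree$ whose leaves are the points of $P$.
For us this means a rooted tree with all leaves on level $0$, in which every edge between levels $i$ and $i+1$ has length $w_i:=2^i$.
It has \emph{distortion} $D$ if all $p,q\in P$ satisfy $\dist_\tree(p,q)\ge\dist(p,q)$ and $\E[\dist_\tree(p,q)]\le D\cdot\dist(p,q)$.

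\paragraph{Assumptions and Parameters.}
At any time the input has at most $n$ points, where $n\ge2$, and their pairwise distances lie in $[1,\Delta]$.
Let $m:=\lceil\log_2\Delta\rceil$.
The notation $\tilde O$ hides factors polynomial in $\log(n\Delta)$.
Arithmetic has unit cost, and the update sequence does not depend on the random choices of the algorithm.

\paragraph{Johnson--Lindenstrauss Transform.}
There is a random linear map $\RR^d\to\RR^{k}$ with $k=O(\log n)$ that, for any fixed $n$ points, multiplies all their distances by factors in $[1,2]$ with probability $1-1/\poly(n)$~\cite{JL84}.
It takes $\tilde O(d)$ time per point.
As in~\cite{GJK25}, when $d$ is large we apply this map first (and double $\Delta$), and the distortion guarantee at a given time is conditional on its success for the current points.
When $d=O(\log n)$ we skip this step and set $k:=d$.

\section{Tree Embedding via Overlapping Clusters}\label{sec:framework}

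Let $P\subseteq V$ be finite, possibly with repeated points, and let $\Gamma\ge1$.
Put
\[
\tau_i:=\frac{w_i}{4},\qquad R_i:=\frac{\tau_i}{8\Gamma}=\frac{w_i}{32\Gamma}.
\]
For $i\in[m]$, let $\varphi_i$ be any function on $V$ whose \emph{buckets} $\varphi_i^{-1}(z)$ have diameter at most $\tau_i$.
These hashes are \emph{nested} if each bucket of $\varphi_i$ lies in a bucket of $\varphi_{i+1}$, for all $i<m$.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{Labels of $P$ from the hashes $\varphi_1,\dots,\varphi_m$}\label{alg:labels}
draw the ranks $\pi$, and set $\ell_p^{(0)}\gets\pi(p)$ for all $p\in P$\;
\For{$i\in[m]$}{
  draw $r_i$ uniformly from $[2R_i,3R_i]$\;
  each $p\in P$ joins the cluster $C_i(z)$ for every $z\in\varphi_i(B(p,r_i))$\;
  each $p\in P$ sets $\ell_p^{(i)}\gets\min\{\pi_{\min}(C_i(z)) : p\in C_i(z)\}$\;
}
\end{algorithm}

\paragraph{Embedding Tree $\tree$.}
The tree is the trie of the strings $(\ell_p^{(m)},\dots,\ell_p^{(0)})$, $p\in P$.
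Its root is the empty string, on level $m+1$, and the ancestor of $p$ on level $i$ is $(\ell_p^{(m)},\dots,\ell_p^{(i)})$.

\begin{lemma}\label{lem:distortion}
Let $t:=2$ if the hashes are nested, and $t:=\lceil\log_2\Gamma\rceil+4$ otherwise.
For all $p,q\in P$ with $\delta:=\dist(p,q)\in[1,\Delta]$,
\[
\dist_\tree(p,q)\ge\delta
\qquad\text{and}\qquad
\E[\dist_\tree(p,q)]\le256\,\Gamma\,(1+t\ln|P|)\,\delta.
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:distortion}: Distortion Analysis}

The labels are $\ell_p^{(i)}=\pi_{\min}(N_i(p,r_i))$, where
\[
N_i(p,r):=\{x\in P:\text{some bucket of $\varphi_i$ meets both $B(p,r)$ and $B(x,r)$}\}.
\]
We use two properties of these sets, valid for all $p,q\in P$ and $r\ge0$:
\begin{gather}
N_i(p,r)\subseteq N_i(q,r')\quad\text{whenever } r'\ge r+\dist(p,q),\label{eq:shift}\\
P\cap B(p,r)\subseteq N_i(p,r)\subseteq B(p,2r+\tau_i).\label{eq:ball}
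\end{gather}
Property~\eqref{eq:shift} holds because $B(p,r)\subseteq B(q,r')$ and $B(x,r)\subseteq B(x,r')$.
With $q=p$, it says that $N_i(p,r)$ grows with $r$.
In~\eqref{eq:ball}, the first inclusion is witnessed by the bucket of $x$, and the second is the triangle inequality.
Since $8R_i+\tau_i\le w_i/2$, we get in particular
\begin{equation}\label{eq:radius}
N_i(p,r)\subseteq B(p,w_i/2)\qquad\text{for } r\le4R_i.
\end{equation}

Now fix $p,q$ as in the lemma, and let $j\ge0$ be the highest level on which their labels differ.
Then $\dist_\tree(p,q)=2(w_0+\dots+w_j)$, which lies in $[w_{j+1},4w_j]$.

\paragraph{Part I: Domination.}
If $j=m$, then $\delta\le\Delta\le w_{j+1}$.
Otherwise $p$ and $q$ have the same label on level $j+1$.
By~\eqref{eq:radius}, the point with that rank is within $w_{j+1}/2$ of both, so again $\delta\le w_{j+1}$.

\paragraph{Part II: Expected Expansion.}
We have
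\begin{equation}\label{eq:sum}
\E[\dist_\tree(p,q)]\le\sum_{i=0}^m4w_i\Pr[\ell_p^{(i)}\ne\ell_q^{(i)}].
\end{equation}
The levels with $R_i<\delta$, which include level $0$, have $w_i<32\Gamma\delta$.
By summing a geometric series, they contribute at most $256\Gamma\delta$.
For the other levels we use the following lemma, proved in Section~\ref{sec:level}.
For $i\in[m]$, write
\[
g_i:=\ln\frac{|N_i(p,4R_i)|}{|N_i(p,R_i)|}\ge0.
\]

\begin{lemma}\label{lem:level}
If $i\in[m]$ and $\delta\le R_i$, then $\Pr[\ell_p^{(i)}\ne\ell_q^{(i)}]\le2\delta g_i/R_i$.
\end{lemma}

Each such level thus contributes at most $256\Gamma\delta\,g_i$ to~\eqref{eq:sum}, and it remains to show that $\sum_i g_i\le t\ln|P|$.
For $i+t\le m$ we have
\[
N_i(p,4R_i)\subseteq N_{i+t}(p,R_{i+t}).
\]
For nested hashes this holds because $4R_i=R_{i+2}$ and buckets only grow.
Otherwise it follows from~\eqref{eq:radius} and~\eqref{eq:ball}, because $w_i/2\le R_{i+t}$.
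Put $a_i:=\ln|N_i(p,R_i)|\ge0$ for $i\in[m]$, and $a_i:=\ln|P|$ for $i>m$.
Then
\[
\sum_{i=1}^mg_i\le\sum_{i=1}^m(a_{i+t}-a_i)=\sum_{i=1}^t(a_{m+i}-a_i)\le t\ln|P|.
\]
This proves Lemma~\ref{lem:distortion}.\qed

\subsection{Proof of Lemma~\ref{lem:level}: A Single Level}\label{sec:level}

For $r\in[R_i,4R_i]$ let $L(r):=\pi_{\min}(N_i(p,r))$.
This is a non-increasing step function that depends on $\pi$ but not on $r_i$.
By Fact~\ref{fact:records}, its number of jumps $J$ satisfies $\E[J]\le g_i$.

Since $\delta\le R_i$, the radii $r_i\pm\delta$ lie in $[R_i,4R_i]$.
By~\eqref{eq:shift}, both $N_i(p,r_i)$ and $N_i(q,r_i)$ contain $N_i(p,r_i-\delta)$ and are contained in $N_i(p,r_i+\delta)$.
So both labels lie between $L(r_i+\delta)$ and $L(r_i-\delta)$, and they can differ only if $r_i$ is within $\delta$ of a jump of $L$.
Given $\pi$, this has probability at most $2\delta J/R_i$, because $r_i$ is uniform on an interval of length $R_i$.
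Taking the expectation over $\pi$ finishes the proof.\qed

\begin{remark*}
The approximate balls $\{x\in P:\varphi_i(x)\in\varphi_i(B(p,r))\}$ of~\cite{GJK25} also satisfy~\eqref{eq:shift} and~\eqref{eq:ball}.
Hence, up to the constants in $\tau_i$ and $r_i$, the same lines prove \cite[Lemma 3.1]{GJK25} for the original algorithm.
We need symmetry only for the update time.
\end{remark*}

\section{Dynamic and MPC Implementations of Algorithm~\ref{alg:labels}}

From now on $V$ is a Euclidean space.
Algorithm~\ref{alg:labels} is efficient when each point joins few clusters.

\begin{definition}[\cite{CJKVY22,FJL25}]\label{def:hash}
A possibly random function $\varphi$ on $\RR^d$ is a \emph{$(\Gamma,\Lambda)$-hash} with diameter bound $\tau$ if its buckets have diameter at most $\tau$, and $\E[|\varphi(S)|]\le\Lambda$ for every set $S$ of diameter at most $\tau/\Gamma$.
We call it \emph{listable} if, given $p$ and $0<r\le\tau/\Gamma$, one can list $\varphi(B(p,r))$ in $\poly(d)$ time per element.\footnote{In \cite[Theorem 4.2]{GJK25} the listing hypothesis is written for $r=\tau/\Gamma$ and applied to random radii $r\le\tau/\Gamma$. We state it in the form in which it is applied.}
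\end{definition}

Rescaling one such hash gives hashes $\varphi_i$ with diameter bounds $\tau_i$, which we draw independently of the ranks and radii.
The ball $B(p,r_i)$ has diameter at most $6R_i\le\tau_i/\Gamma$, so
\begin{equation}\label{eq:sparse}
\E\bigl[|\varphi_i(B(p,r_i))|\bigr]\le\Lambda.
\end{equation}
The next two theorems contain Theorems 4.2 and 4.3 of~\cite{GJK25}.
Recall that $k=O(\log n)$ is the dimension after the reduction of Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:dynamic}
Given a listable $(\Gamma,\Lambda)$-hash on $\RR^k$, one can maintain a tree embedding of at most $n$ points of $\RR^d$ under insertions and deletions with distortion $O(\Gamma\log(2\Gamma)\log n)$.
Given nested listable $(\Gamma,\Lambda)$-hashes $\varphi_1,\dots,\varphi_m$, the distortion is $O(\Gamma\log n)$.
Either of the following guarantees can be achieved.
\begin{enumerate}
\item[(a)] Every update takes $\tilde O(d+\Lambda)$ expected time.
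\item[(b)] The tree is rebuilt once every $n$ updates.
In between, it changes only by deactivating a leaf (Type 1), or by attaching a new leaf to an existing node through a new path (Type 2).
Amortized and in expectation, an update takes $\tilde O(d+\Lambda)$ time and causes $\tilde O(1)$ such changes.\footnote{The number of changes is also amortized in~\cite{GJK25}, whose proof bounds the total over $n$ updates.}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:mpc}
Suppose that a $(\Gamma,\Lambda)$-hash on $\RR^d$ can be described in $\poly(d)$ space.
Then machines with local memory $s\ge\poly(d\log\Delta)$ can compute a tree embedding of $n$ points of $\RR^d$ with distortion $O(\Gamma\log(2\Gamma)\log n)$, in $O(\log_sn)$ rounds and total space $n\Lambda\poly(d\log\Delta)$.
For a random hash, the resource bounds hold in expectation.
\end{theorem}

\paragraph{Consistent Hashing Bounds.}
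For the dynamic result we use randomly shifted grids, whose consistency was first bounded in~\cite{FJL25}.
Appendix~\ref{app:grid} gives a direct proof.

\begin{lemma}\label{lem:grid}
For every $\Gamma\ge1$ there are nested listable $(\Gamma,\exp(3d/\Gamma^{2/3}))$-hashes $\varphi_1,\dots,\varphi_m$ on $\RR^d$ with diameter bounds $\tau_1,\dots,\tau_m$.
\end{lemma}

These grids also give distortion $O_\epsilon(\log n)$ in MPC.
For a worst-case space bound and a better dependence on $\epsilon$, we quote the same hash as~\cite{GJK25}.
It plays no role in the dynamic result.

\begin{lemma}[{\cite[Theorem 5.1]{CJKVY22}}]\label{lem:dethash}
For $8\le\Gamma\le2d$, there is a deterministic $(\Gamma,e^{8d/\Gamma}\cdot O(d\log d))$-hash on $\RR^d$ with a description of $O(d^2\log^2d)$ bits.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:intro_dynamic} and~\ref{thm:intro_mpc}]
We may assume that $4\le d\le c\ln n$ for a constant $c\ge1$.
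Lemma~\ref{lem:grid} with $\Gamma=(3c/\epsilon)^{3/2}$ gives $\Lambda\le n^\epsilon$, and Theorem~\ref{thm:intro_dynamic} follows from the nested case of Theorem~\ref{thm:dynamic}(a).
Lemma~\ref{lem:dethash} with $\Gamma=\min\{8c/\epsilon,2d\}$ gives $\Lambda=\tilde O(n^\epsilon)$, and Theorem~\ref{thm:intro_mpc} follows from Theorem~\ref{thm:mpc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dynamic}: Dynamic Implementation}

We draw the hashes and radii once, and draw the rank of each point when it is inserted.
We maintain exactly the output of Algorithm~\ref{alg:labels} on the stored points, so Lemma~\ref{lem:distortion} gives the distortion.

\paragraph{Data Structure.}
The nonempty clusters are kept in a hash table indexed by $(i,z)$.
Each cluster keeps its members in a balanced search tree ordered by rank.
For each level $i$, each point $p$ keeps the multiset $M_i(p):=\{\pi_{\min}(C_i(z)):p\in C_i(z)\}$ in a balanced search tree with multiplicities.
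The least element of $M_i(p)$ is $\ell_p^{(i)}$.
All keys are ranks, so every search tree operation takes $O(\log n)$ time.

\paragraph{Insertions and Deletions.}
Both are handled by Algorithm~\ref{alg:update}, which visits every cluster containing $x$ and corrects every copy of its minimum.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{Inserting or deleting a point $x$}\label{alg:update}
\For{$i\in[m]$ \textnormal{and} $z\in\varphi_i(B(x,r_i))$}{
  add $x$ to $C_i(z)$, or remove it\;
  for an insertion, add $\pi_{\min}(C_i(z))$ to $M_i(x)$\;
  \If{\textnormal{the minimum of $C_i(z)$ has changed}}{
    for each $q\in C_i(z)\setminus\{x\}$, replace one copy of the old minimum in $M_i(q)$ by the new one\label{line:scan}\;
  }
}
add or remove the string of $x$ in the trie, and replace every string that has changed\;
\end{algorithm}

\paragraph{Running Time.}
Condition on all random choices except the ranks.
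Fix a pair $(i,z)$ of the loop, and let $C$ be the cluster $C_i(z)$ with $x$ included.
The set $C$ does not depend on the ranks.
Line~\ref{line:scan} runs only if $x$ has the least rank in $C$, which has probability $1/|C|$.
It then costs $\tilde O(|C|)$ time, including the resulting changes to the trie.
So each pair $(i,z)$ costs $\tilde O(1)$ in expectation, and listing it costs $\poly(k)=\tilde O(1)$.
By~\eqref{eq:sparse}, the expected number of pairs is at most $m\Lambda$.
Adding $\tilde O(d)$ for dimension reduction proves~(a).

\paragraph{Recourse.}
For~(b) we postpone deletions, as in~\cite{GJK25}.
Split the updates into phases of $n$.
During a phase, a deletion only deactivates the leaf of the point, and the point stays in its clusters.
At the end of the phase, we run the postponed deletions and rebuild the trie from the labels.
The stored multiset has at most $2n$ points, contains the current input, and depends only on the update sequence.
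Hence the distortion bound still holds, and a phase takes $\tilde O(n(d+\Lambda))$ expected time.

During a phase we remove nothing from the trie.
An inserted point gets its leaf by a Type 2 change.
When the string of an undeleted point changes, we deactivate its old leaf and attach a new one, which is one change of each type.
From the start of the phase, or from the insertion of $q$, each set $N_i(q,r_i)$ only grows, independently of the ranks.
By Fact~\ref{fact:records}, $\ell_q^{(i)}$ changes at most $\ln(2n)$ times in expectation.
Summing over $q$ and $i$ gives $O(nm\log n)$ expected changes per phase, which proves~(b).\qed

\subsection{Proof of Theorem~\ref{thm:mpc}: MPC Implementation}

\paragraph{MPC Model.}
In each round a machine performs arbitrary local computation, and stores, sends and receives $O(s)$ words.
On $K$ records, the following take $O(\log_sK)$ rounds and linear total space: sorting, prefix sums, and taking a minimum over, or broadcasting to, each of a family of disjoint ranges~\cite{GSZ11}.
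As in~\cite{GJK25}, the tree is output as the labels of its points.

\begin{proof}[Proof of Theorem~\ref{thm:mpc}]
By Lemma~\ref{lem:distortion}, it suffices to run Algorithm~\ref{alg:labels}.
Broadcast the hash and the radii, and draw the ranks locally.
We create a record $(i,z,p,\pi(p))$ for each $z\in\varphi_i(B(p,r_i))$.
The records of one point may not fit on one machine.
So the machine holding $p$ only counts them, prefix sums reserve a range of that many slots, and $(i,p,\pi(p))$ is broadcast to the range.
The $h$-th slot of the range then computes the $h$-th value $z$.

Sort the records by $(i,z)$, and write the least rank of each group into all its records.
Then sort by $(i,p)$ and take the least written value in each group, which is $\ell_p^{(i)}$.
By~\eqref{eq:sparse}, the number $K$ of records has $\E[K]\le nm\Lambda$.
This gives the space bound, and for $\Lambda\le n$ it gives the round bound by Jensen's inequality and $m\le s$.
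If $\Lambda>n$, we can afford to compare all pairs of points, and we create the at most $n^2m$ records for $V=P$ and singleton buckets instead.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:grid}: Shifted Grids}\label{app:grid}

The proof in~\cite{FJL25} quotes a volume estimate from~\cite{AKS14}.
We use exponential weights instead, a standard way of counting lattice points (see, e.g.,~\cite{MO90}).

Let $\sigma_i:=\tau_i/\sqrt d$, draw $v$ uniformly from $[0,\sigma_m)^d$, and put $\varphi_i(x):=\lfloor(x+v)/\sigma_i\rfloor\in\ZZ^d$.
The buckets are cubes of diameter $\tau_i$, and they are nested because $\sigma_{i+1}=2\sigma_i$.
Fix $i$ and a point $p$, and rescale so that $\sigma_i=1$.
Since $\sigma_m$ is then an integer, the coordinates of $y:=p+v$ are independent and uniform modulo $1$.
For $h\in\ZZ$, let $f_j(h):=\dist(y_j,[h,h+1])^2$.
If $z\in\varphi_i(B(p,r))$, then
\begin{equation}\label{eq:cube}
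f_1(z_1)+\dots+f_d(z_d)\le r^2.
\end{equation}
The converse holds unless~\eqref{eq:cube} is an equality, which has probability zero for $r>0$.

\paragraph{Listing.}
Choose $z_1,z_2,\dots$ recursively, keeping the partial sum in~\eqref{eq:cube} at most $r^2$.
At each step the admissible values of $z_j$ form an interval containing $\lfloor y_j\rfloor$, because $f_j(\lfloor y_j\rfloor)=0$.
The recursion therefore has no dead ends, and takes $O(d)$ time per solution.

\paragraph{Consistency.}
A set of diameter at most $r:=\sqrt d/\Gamma$ lies in the ball of radius $r$ around any of its points $p$.
For $\lambda>0$, the number of solutions of~\eqref{eq:cube} is at most
\[
\sum_{z\in\ZZ^d}e^{\lambda(r^2-\sum_jf_j(z_j))}=e^{\lambda r^2}\prod_{j=1}^d\sum_{h\in\ZZ}e^{-\lambda f_j(h)}.
\]
The $d$ factors of the product are independent, and each has expectation
\[
\int_\RR e^{-\lambda\dist(u,[0,1])^2}\,du=1+\int_\RR e^{-\lambda u^2}\,du\le1+\frac2{\sqrt\lambda}.
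\]
The expected number of solutions is thus at most $\exp(\lambda d/\Gamma^2+2d/\sqrt\lambda)$, which equals $\exp(3d/\Gamma^{2/3})$ for $\lambda=\Gamma^{4/3}$.\qed

\end{document}
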